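\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}
\parindent 0pc
\parskip 6pt

\title[Unique continuation for quasilinear problems]{Unique continuation and strong comparison for quasilinear problems with sign-changing nonlinearities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study solutions of $-\Delta_pu=f(u)$, $p>2$, at points where both the gradient and the source vanish. At a zero of $f$ with $f'>0$ we prove the strong unique continuation property, with the optimal vanishing order $p/(p-2)$. This holds for all $p>2$ if $n\le4$, and for explicit ranges of $p$ in every dimension. At such zeros we also prove the strong comparison principle, for all $p>2$ and all $n$. Both properties fail at zeros with $f'<0$.
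\end{abstract}

\maketitle

\section{Introduction}

We study the equation
\begin{equation}\tag{$\mathcal P$}\label{P}
-\Delta_pu=f(u)\qquad\text{in }\Omega,
\end{equation}
where $\Omega\subset\R^n$, $n\ge2$, is open and connected, $p>1$, and $f$ is continuous on an open interval containing the values of $u$. No boundary condition is prescribed, so $\Omega$ may be what is left of a domain after a singular set has been removed. Solutions are meant in the following sense.

\begin{defn}
A \emph{solution} of \eqref{P} is a function $u\in C^1(\Omega)$ such that
\[
\int_\Omega|\nabla u|^{p-2}(\nabla u,\nabla\varphi)\,dx=\int_\Omega f(u)\varphi\,dx\qquad\text{for all }\varphi\in C^1_c(\Omega).
\]
\end{defn}

By \cite{DB,T}, weak solutions with locally bounded $u$ and $f(u)$ are of this kind, and their gradient is locally H\"older continuous.

Esposito, Montoro and Sciunzi \cite{EMS} proved the symmetry of solutions of \eqref{P} that are singular on a set of zero $p$-capacity. Their moving plane argument, like that of \cite{DS04}, needs a positive source. Positivity is what controls the critical set $\{\nabla u=0\}$: it excludes flat zones, and it prevents $u$ from agreeing with its reflection on only a part of the domain. If $f(s_0)=0$, the constant $s_0$ is itself a solution, and these two points become basic questions about the $p$-Laplacian. Can a nonconstant solution be flat at the level $s_0$? Can two distinct ordered solutions touch at that level?

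The first question is the \emph{unique continuation problem}. It has been solved for planar $p$-harmonic functions, see \cite{Man}. Mercuri \cite{Me1,Me2} recently treated sources with $|f(s)|\le C|s|^{p-1}$, in the plane and for axially symmetric solutions. For general solutions in dimension $n\ge3$, the results we know of are conditional: Granlund and Marola \cite{GM} assume that a frequency function is bounded, and a further discussion can be found in \cite{Zh}. When $p>2$, a simple zero of $f$ violates the bound $|f(s)|\le C|s|^{p-1}$, and we know of no result in this case even for $n=2$. Our main theorem is the following.

\begin{thm}\label{main}
Let $p>2$ and let $f(s_0)=0<f'(s_0)$. Suppose that
\begin{equation}\label{range}
n\le4,\qquad\text{or}\qquad n<\frac{2p^2}{(p-2)^2},\qquad\text{or}\qquad p\ge(n+2)^2 .
\end{equation}
If $u$ is a solution of \eqref{P} and
\[
u(x)-s_0=O(|x-x_0|^\sigma)\quad\text{for some }x_0\in\Omega\text{ and some }\sigma>\frac p{p-2},
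\]
then $u\equiv s_0$ in $\Omega$.
\end{thm}

In particular, a nonconstant solution cannot equal $s_0$ on an open set, nor approach this value to infinite order at a point. No symmetry, sign or stability is required of $u$. The theorem applies at $s_0=0$ to $-\Delta_pu=u$ and to the Allen--Cahn equation $-\Delta_pu=u-u^3$. It also applies at $s_0=1$ to the scalar field nonlinearities $f(s)=s^b-s^a$, $b>a$. The exponent $p/(p-2)$ is attained, and the statement is false if $f'(s_0)<0$; see Remark \ref{sharp}. So for $n\le4$ and $p>2$, unique continuation holds at a simple zero if and only if $f'(s_0)>0$.

We deduce Theorem \ref{main} from a result for general subhomogeneous zeros. Put
\begin{equation}\label{kappa}
\delta_p:=\max_{0\le t\le1}|t-t^{p-1}|,\qquad
\kappa_p:=\min_{\alpha\ge1}\Big\{\alpha-1+\frac{p\,\delta_p^2}{4\alpha}\Big\}.
\end{equation}
We shall see that $\kappa_p\le(p-2)^2/(4p)$.

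\begin{thm}\label{mainbis}
Let $1<q<p$ and $\gamma:=p/(p-q)$. Assume that
\begin{equation}\tag{$A_f$}\label{Af}
\lim_{s\to0}\frac{f(s)}{|s|^{q-2}s}\in(0,+\infty)
\end{equation}
and that
\begin{equation}\tag{$A_p$}\label{Ap}
(n+q\gamma)\,\kappa_p<p-1 .
\end{equation}
If $u$ is a solution of \eqref{P} and $u(x)=O(|x-x_0|^\sigma)$ for some $x_0\in\Omega$ and some $\sigma>\gamma$, then $u\equiv0$ in $\Omega$.
\end{thm}

For $p=2$ condition \eqref{Ap} is always true, and we recover results on sublinear equations due to Soave and Weth \cite{SW}, R\"uland \cite{Ru}, and Soave and Terracini \cite{ST}. Their proofs rely on exact monotonicity formulas or on Carleman estimates, and neither tool is known for $p\neq2$.

From \cite{SW,ST} we take the idea of arguing according to the sign of a local energy. We also use a variant of the frequency of \cite{GM}. The new point is that this frequency fails to be monotone only by a power $\kappa_p$, which comes from a pointwise inequality (Lemma \ref{algebra}). The source, through a trace inequality, gains the power $(p-1)/(n+q\gamma)$. Condition \eqref{Ap} says that the gain exceeds the loss.

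We come to the second question. For nonvanishing sources, the strong comparison principle was proved by Damascelli and Sciunzi \cite{DS06} when $p>\frac{2n+2}{n+2}$, and by Le \cite{Le} when $p>\frac32$. Sign-changing nonlinearities are admitted in \cite{RS}, under boundary conditions. Vanishing sources are admitted in \cite{Sc}, under a priori assumptions on the way they vanish. Our statement is purely local and has no restriction on the dimension.

\begin{thm}\label{mainter}
Let $p>2$, $f\in C^1$, and let $u\le v$ be solutions of \eqref{P}. Assume that $f'(s)>0$ whenever $s\in u(\Omega)$ and $f(s)=0$. Then either $u<v$ in $\Omega$ or $u\equiv v$ in $\Omega$.
\end{thm}

This too fails at a zero with $f'<0$. The consequences for the singular solutions of \cite{EMS} are described in Remark \ref{singular}.

We do not know whether \eqref{Ap} can be removed. For each $n\ge5$, Theorem \ref{main} leaves a bounded interval of exponents $p$ open. Our method does not reach the case $q=p$ or $p$-harmonic functions.

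Section \ref{tech} contains the identities and inequalities that we need. The three theorems are proved in Section \ref{proofs}.

\section{Some technical results}\label{tech}

{\bf Notation.} The letters $c$ and $C$ stand for positive constants whose value may change at each occurrence, and $|E|$ is the Lebesgue measure of $E$. We write $p'=p/(p-1)$, $B_r=B_r(0)$, $S_r=\partial B_r$ and $u_r=(\nabla u,x/|x|)$. Products containing the factor $|\nabla u|^{p-2}u_r$ are set equal to zero where $\nabla u=0$. For $1<q<p$ we put
\[
\gamma=\frac p{p-q},\qquad \beta:=n+q\gamma=n+p\gamma-p .
\]
Let $u$ be a solution of \eqref{P} with $0\in\Omega$ and $u(0)=0$, and let $F(s)=\int_0^sf$. For $0<r<\dist(0,\partial\Omega)$ we define
\begin{align*}
D(r)&=\int_{B_r}|\nabla u|^p, & \Phi(r)&=\int_{B_r}F(u),\\
I(r)&=\int_{S_r}|\nabla u|^{p-2}u\,u_r, & N(r)&=\int_{S_r}|\nabla u|^{p-2}u_r^2,\\
H(r)&=\int_{S_r}|u|^p, & K(r)&=\int_{S_r}|u|^{p-2}u\,u_r .
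\end{align*}

\begin{lem}\label{identities}
The functions $D,\Phi,I,H$ are of class $C^1$, and
\begin{align}
I&=D-\int_{B_r}uf(u),\label{energy}\\
D'&=pN+p\Phi'+\frac{(n-p)D-np\,\Phi}{r},\label{poho}\\
H'&=pK+\frac{n-1}{r}H.\label{height}
\end{align}
\end{lem}

\begin{proof}
Let $\chi$ be a smooth approximation of the characteristic function of $[0,r]$. Testing \eqref{P} with $\chi(|x|)u$ and passing to the limit gives \eqref{energy}.

The Pohozaev--Pucci--Serrin identity is valid for $C^1$ solutions by \cite{DMS}. It states that
\[
\int_\Omega\Big(\frac{|\nabla u|^p}{p}-F(u)\Big)\dv X=\int_\Omega|\nabla u|^{p-2}(DX\,\nabla u,\nabla u)
\]
for all $X\in C^1_c(\Omega;\R^n)$. The choice $X=\chi(|x|)x$ gives, in the limit,
\[
n\Big(\frac Dp-\Phi\Big)-r\Big(\frac{D'}p-\Phi'\Big)=D-rN,
\]
which is \eqref{poho}. Formula \eqref{height} follows by differentiating in polar coordinates. All the surface integrals involved are continuous in $r$, since $u\in C^1$.
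\end{proof}

The next lemma replaces the Cauchy--Schwarz inequality in the proof of Almgren's monotonicity formula.

\begin{lem}\label{algebra}
If $I(r)>0$, then $H(r)>0$ and, for every $\alpha\ge1$,
\[
\frac{I(r)K(r)}{H(r)}\le\alpha N(r)+\frac{\delta_p^2}{4\alpha}D'(r).
\]
\end{lem}

\begin{proof}
We claim that, for $y\in\R$ and $|z|\le G$,
\begin{equation}\label{pointwise}
|y|^{p-2}yz+G^{p-2}yz-|y|^p\le\alpha\,G^{p-2}z^2+\frac{\delta_p^2}{4\alpha}G^p .
\end{equation}
If $yz\le0$, the left-hand side is nonpositive. Otherwise, by symmetry and homogeneity, we may take $G=1$, $y>0$ and $0<z\le1$. If $y\ge1$, then
\[
y^{p-1}z+yz-y^p-z^2=(y^{p-1}-z)(z-y)\le0 .
\]
If $y<1$, maximizing in $z\in\R$ gives
\[
(y^{p-1}+y)z-y^p-\alpha z^2\le\frac{(y^{p-1}+y)^2-4\alpha y^p}{4\alpha}\le\frac{(y-y^{p-1})^2}{4\alpha}\le\frac{\delta_p^2}{4\alpha}.
\]
This proves \eqref{pointwise}.

Clearly $I(r)>0$ implies $H(r)>0$. Put $\ell=(I/H)^{1/(p-1)}$, apply \eqref{pointwise} with $y=\ell u$, $z=u_r$, $G=|\nabla u|$, and integrate over $S_r$. The left-hand side becomes $\ell^{p-1}K+\ell I-\ell^pH=IK/H$.
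\end{proof}

\begin{lem}\label{trace}
Let $1<q<p$ and $U\in C^1(\overline{B_1})$. If $J:=\int_{B_1}(|\nabla U|^p+|U|^q)\le1$, then
\[
\int_{S_1}|U|^p\le C(n,p,q)\,J^{\,1+\frac{p-1}{\beta}} .
\]
\end{lem}

\begin{proof}
The number $\vartheta=n/\beta\in(0,1)$ satisfies
\[
\frac\vartheta p+\frac{1-\vartheta}q=\frac1p+\frac1\beta=\frac1p+\frac\vartheta n .
\]
Hence the Gagliardo--Nirenberg inequality in $B_1$ \cite{Ni} gives
\[
\|U\|_p\le C\|\nabla U\|_p^{\vartheta}\|U\|_q^{1-\vartheta}+C\|U\|_q\le CJ^{\frac1p+\frac1\beta}.
\]
It remains to note that
\[
\int_{S_1}|U|^p=\int_{B_1}\dv(|U|^px)\le n\|U\|_p^p+p\|U\|_p^{p-1}J^{\frac1p}.\qedhere
\]
\end{proof}

\begin{lem}\label{numbers}
For all $p>1$ we have $\kappa_p\le(p-2)^2/(4p)$. If $p>2$ and $q=2$, each of the conditions in \eqref{range} implies \eqref{Ap}.
\end{lem}

\begin{proof}
For $p>2$ one computes
\[
\delta_p=\frac{p-2}{p-1}\,(p-1)^{-\frac1{p-2}} .
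\]
Since $\log(p-1)\ge\frac{p-2}{p-1}$, we have $(p-1)^{1/(p-2)}\ge1+\frac1{p-1}$, so $\delta_p\le(p-2)/p$. Moreover $\delta_p=\delta_{p'}$, so $\delta_p\le|p-2|/p$ for all $p>1$. Taking $\alpha=1$ in \eqref{kappa} proves the first assertion.

Let now $q=2<p$, so that $\beta=n+2p/(p-2)$. By the first assertion,
\[
\beta\kappa_p\le\frac{n(p-2)^2}{4p}+\frac{p-2}2,
\]
and this is less than $p-1$ when $n<2p^2/(p-2)^2$.

If $p\ge(n+2)^2$, we take $\alpha=\sqrt p/2$ and get $\kappa_p\le\sqrt p-1$. Since $p\ge16$, we have $\beta<n+3\le\sqrt p+1$, and \eqref{Ap} follows.

Finally let $n\le4$. For $p\le6$ we have $2p^2/(p-2)^2>4$, a case already treated. For $p\ge6$ we have $\log(p-1)\ge2\frac{p-2}{p-1}$, so that $\delta_p\le(p-2)/(p+1)$ as above. It is therefore enough to find $\alpha\ge1$ with
\[
\alpha-1+\frac{p(p-2)^2}{4\alpha(p+1)^2}<\frac{(p-1)(p-2)}{6p-8}.
\]
For $\alpha=1$ this reads $p(p-1)(p-11)<p-2$, which is true for $6\le p\le11$. For $\alpha=3/2$ it reads $4p^3-43p^2+34p+18>0$, which is true for $p\ge11$.
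\end{proof}

\section{Proof of Theorems \ref{main}, \ref{mainbis} and \ref{mainter}}\label{proofs}

In the next two lemmas we assume the hypotheses of Theorem \ref{mainbis}, with $x_0=0$. We set
\[
r_0:=\sup\{r\ge0\,:\,B_r\subset\Omega\text{ and }u=0\text{ in }B_r\},
\]
and we suppose, aiming at a contradiction, that
\begin{equation}\label{contra}
r_0<\dist(0,\partial\Omega).
\end{equation}
The cases $r_0=0$ and $r_0>0$ are treated together. All radii below are larger than $r_0$ and close to $r_0$. The symbol $o(Y)$ denotes a quantity bounded in absolute value by $\varepsilon(r)Y$, where $\varepsilon(r)\to0$ as $r\downarrow r_0$.

In both cases we have
\[
\omega(r):=r^{-\gamma}\sup_{B_r}|u|\longrightarrow0\qquad\text{as }r\downarrow r_0 .
\]
By \eqref{Af}, in $\overline{B_r}$ we have $c|u|^q\le F(u)\le C|u|^q$ and $uf(u)=(q+o(1))F(u)$ uniformly. Hence $\Phi>0$ and $\Phi'\ge0$, and \eqref{energy} gives
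\begin{equation}\label{II}
I=D-(q+o(1))\Phi,\qquad I'=D'-(q+o(1))\Phi' .
\end{equation}
Since $\gamma(p-q)=p$, we also have $r^{-p}H\le C\omega^{p-q}\Phi'$. By the H\"older and Young inequalities,
\begin{equation}\label{small}
\frac{|I|}r\le(D')^{1/p'}(r^{-p}H)^{1/p}=o(D'+\Phi').
\end{equation}

We first show that the source term cannot be dominant.

\begin{lem}\label{sign}
There is $c>0$ such that $I\ge c\,(D+\Phi)>0$ for all $r$ close to $r_0$.
\end{lem}

\begin{proof}
For $a\in(q,p)$ put
\[
M:=n-p+\frac{np-(n-p)a}{a-q}.
\]
As $a\to p$ we have $M\to\beta<n+q\sigma$. We fix $a$ and $M_1$ with $M<M_1<n+q\sigma$, and we consider
\[
\Psi:=a\Phi-D .
\]
By \eqref{II},
\begin{equation}\label{PsiI}
\Psi+I=(a-q+o(1))\Phi .
\end{equation}
In particular $D+\Phi\le C(|\Psi|+|I|)$, and then \eqref{poho} gives
\[
D'+\Phi'\le C\Big(N+\Phi'+\frac{|\Psi|+|I|}r\Big).
\]
We insert this in \eqref{small} and absorb the term containing $|I|$. The result is
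\begin{equation}\label{small2}
\frac{|I|}r=o\Big(N+\Phi'+\frac{|\Psi|}r\Big).
\end{equation}
Using \eqref{poho} again, and then \eqref{PsiI}, we find
\begin{align*}
\Psi'&=-pN-(p-a)\Phi'+\frac{(n-p)\Psi+\big(np-(n-p)a\big)\Phi}{r}\\
&\le-pN-(p-a)\Phi'+(M+o(1))\frac\Psi r+C\frac{|I|}r .
\end{align*}
By \eqref{small2}, there is therefore $r_1>r_0$ such that
\[
\Psi'(r)\le M_1\frac{\Psi(r)}r\qquad\text{whenever }r\in(r_0,r_1)\text{ and }\Psi(r)>0 .
\]
Suppose that $\Psi(r_2)>0$ for some $r_2\in(r_0,r_1)$. The function $r^{-M_1}\Psi$ is nonincreasing on every subinterval of $(r_0,r_1)$ where it is positive. Hence
\[
a\,r^{-M_1}\Phi(r)\ge r^{-M_1}\Psi(r)\ge r_2^{-M_1}\Psi(r_2)>0\qquad\text{for }r_0<r<r_2 .
\]
But the left-hand side tends to zero as $r\downarrow r_0$. This is clear if $r_0>0$, and it follows from $\Phi(r)\le Cr^{n+q\sigma}$ if $r_0=0$.

Thus $a\Phi\le D$ in $(r_0,r_1)$. By \eqref{II} we get $I\ge(1-q/a-o(1))D$, and the lemma follows.
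\end{proof}

We now introduce the rescaled quantities
\[
\widehat I(r):=r^{-\beta}I(r),\qquad\widehat H(r):=r^{1-n-p\gamma}H(r).
\]
They are positive for $r$ close to $r_0$, by Lemmas \ref{sign} and \ref{algebra}.

\begin{lem}\label{monotone}
For every $m>1+\kappa_p$, the function $\widehat H/\widehat I^{\,m}$ is nonincreasing in a right neighbourhood of $r_0$.
\end{lem}

\begin{proof}
By Lemma \ref{sign} and \eqref{small}, we have $(D+\Phi)/r=o(D'+\Phi')$. So \eqref{poho} becomes
\[
D'=pN+p\Phi'+o(D'+\Phi').
\]
Since $N\ge0$, this gives $\Phi'\le(1/p+o(1))D'$. Then \eqref{II} gives $I'\ge(1-q/p-o(1))D'$, and $D'>0$ because $I>0$. Hence $I'>0$ and $D'+\Phi'\le CI'$. We can therefore write
\begin{equation}\label{three}
pN=D'-p\Phi'+o(I'),\qquad D'-q\Phi'=(1+o(1))I',\qquad\frac Ir=o(I').
\end{equation}
By \eqref{Ap},
\[
\kappa_p<\frac{p-1}{q\gamma}<\frac{p-q}{q},\qquad\text{so that}\qquad q(1+\kappa_p)<p .
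\]
Let $\alpha\ge1$ attain the minimum in \eqref{kappa}. Lemma \ref{algebra} and \eqref{three} give
\begin{align*}
p\,\frac{IK}H&\le\alpha\,pN+\frac{p\,\delta_p^2}{4\alpha}D'=(1+\kappa_p)D'-\alpha p\,\Phi'+o(I')\\
&\le(1+\kappa_p)(D'-q\Phi')+o(I')=(1+\kappa_p+o(1))\,I' .
\end{align*}
By \eqref{height} and the last relation in \eqref{three}, we conclude that
\[
\frac{\widehat H'}{\widehat H}=p\frac KH-\frac{p\gamma}r\le(1+\kappa_p+o(1))\frac{I'}I,
\qquad
\frac{\widehat I'}{\widehat I}=\frac{I'}I-\frac\beta r=(1+o(1))\frac{I'}I .
\]
As $I'/I>0$, it follows that $(\log\widehat H-m\log\widehat I\,)'\le0$ for $r$ close to $r_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainbis}]
Take $x_0=0$ and suppose that \eqref{contra} holds. By \eqref{Ap} we can choose $m$ with
\[
1+\kappa_p<m<1+\frac{p-1}\beta .
\]
Lemma \ref{monotone} provides $c>0$ such that
\begin{equation}\label{lower}
\widehat H(r)\ge c\,\widehat I(r)^m\qquad\text{for }r\text{ close to }r_0 .
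\end{equation}

Next we observe that $\widehat I(r)\to0$ as $r\downarrow r_0$. If $r_0>0$, this holds because $I(r_0)=0$. If $r_0=0$, we test \eqref{P} with $\eta^pu$, where $\eta$ is a standard cut-off function between $B_r$ and $B_{2r}$. This gives
\[
I(r)\le D(r)\le C\int_{B_{2r}}\big(r^{-p}|u|^p+|u|^q\big)\le Cr^\beta\big(\omega(2r)^p+\omega(2r)^q\big),
\]
and again $\widehat I(r)\to0$.

The function $U(x)=r^{-\gamma}u(rx)$ satisfies $\int_{S_1}|U|^p=\widehat H(r)$. By Lemma \ref{sign},
\[
\int_{B_1}\big(|\nabla U|^p+|U|^q\big)\le Cr^{-\beta}(D+\Phi)\le C\,\widehat I(r).
\]
For $r$ close to $r_0$ we can thus apply Lemma \ref{trace}, which together with \eqref{lower} yields
\[
c\,\widehat I(r)^m\le\widehat H(r)\le C\,\widehat I(r)^{1+\frac{p-1}\beta}.
\]
This is impossible, since $\widehat I(r)$ is positive and tends to zero.

We have proved that $u$ vanishes in the largest ball centred at $x_0$ and contained in $\Omega$. The same conclusion applies at every interior point of $\{u=0\}$. The interior of this set is therefore nonempty and relatively closed in $\Omega$, so it equals $\Omega$.
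\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The function $s\mapsto f(s_0+s)$ satisfies \eqref{Af} with $q=2$, and \eqref{Ap} holds by Lemma \ref{numbers}. We apply Theorem \ref{mainbis} to $u-s_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainter}]
Put $w=v-u$ and $g=|\nabla u|+|\nabla v|$. By the usual linearization (see \cite{Da}),
\begin{equation}\label{linear}
-\dv(A\nabla w)=hw .
\end{equation}
Here $A$ is a symmetric matrix with eigenvalues between $cg^{p-2}$ and $Cg^{p-2}$, and $h=\int_0^1f'(u+tw)\,dt$.

Suppose that the conclusion fails. Then $\{w>0\}$ has a boundary point in $\Omega$, which we take as the origin. After a dilation, we may assume that $\overline{B_3}\subset\Omega$, that $g\in C^{0,\tau}(\overline{B_3})$ for some $\tau\in(0,1)$, and that for some $c_0>0$
\[
\text{(a)}\quad h\ge c_0\ \text{ in }B_3,\qquad\text{or}\qquad\text{(b)}\quad|f(v)|\ge c_0\ \text{ in }B_3 .
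\]
Case (a) occurs if $f(u(0))=0$, and case (b) otherwise. Case (b) is essentially that of \cite{DS06}; we include it because it takes only a few more lines. We shall run a De Giorgi type iteration on
\[
\mu(k,r):=|\{0<w<k\}\cap B_r| .
\]
In Steps 1 and 2 we fix $k>0$, $r\in[1,2]$ and $d\in(0,1/4]$, and we set $E=\{0<w<k\}\cap B_{r+d}$. The constants do not depend on $k,r,d$.

\emph{Step 1. With $\nu=\min\{1,p-2\}$ we have}
\begin{equation}\label{step1}
\mu(k/2,r)\le Cd^{-2}\big(\sup_Eg\big)^{\nu}|E| .
\end{equation}
Let $\eta\in C^1_c(B_{r+d})$ satisfy $0\le\eta\le1$, $\eta=1$ in $B_r$ and $|\nabla\eta|\le2/d$. We test \eqref{linear} with
\[
\eta^2\Big(\frac1{w+\varepsilon}-\frac1{k+\varepsilon}\Big)^+ .
\]
Since $\nabla w=0$ on $\{w=0\}$, all the integrals are over $E$. Using Young's inequality and letting $\varepsilon\to0$, we obtain
\begin{equation}\label{log}
c\int_Eg^{p-2}|\nabla\log w|^2\eta^2+\int_Eh\Big(1-\frac wk\Big)\eta^2\le Cd^{-2}\int_Eg^{p-2}.
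\end{equation}
In case (a) this implies \eqref{step1} at once, because $g$ is bounded.

In case (b), inequality \eqref{log} shows that its first integral is at most $Cd^{-2}|E|$. We test the equation for $v$ with $\eta^2\chi_\varepsilon(w)$, where
\[
\chi_\varepsilon(s)=\big(\min\{s/\varepsilon,\,1,\,2-2s/k\}\big)^+ .
\]
Note that $|\chi_\varepsilon'(s)|\le2/s$ and that $f(v)$ has constant sign. Letting $\varepsilon\to0$ and using the Cauchy--Schwarz inequality, we get
\[
c_0\,\mu(k/2,r)\le C\int_Eg^{p-1}\big(|\nabla\log w|\,\eta^2+|\nabla\eta|\big)\le Cd^{-1}\big(\sup_Eg\big)^{p/2}|E| .
\]
This again implies \eqref{step1}.

\emph{Step 2. With $b=\max\{1/\tau,p\}$, there is $L\ge1$ such that}
\begin{equation}\label{step2}
\sup_Eg\le Cd^{-1/b}\mu(Lk,r+2d)^{1/(nb)} .
\end{equation}
Let $x\in E$ with $s:=g(x)>0$, and put $t=c_1d\,s^b$. If $c_1$ is small enough, depending only on the H\"older norm of $g$, then $4t\le d$ and $s/2\le g\le2s$ in $B_{4t}(x)$. After division by $s^{p-2}$, equation \eqref{linear} is uniformly elliptic in this ball, and $t^2s^{2-p}|h|\le C$. By the Harnack inequality \cite[Theorem 8.20]{GT},
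\[
L^{-1}w(x)\le w\le Lw(x)\qquad\text{in }B_t(x),
\]
with $L$ independent of $x,k,r,d$. Hence $\mu(Lk,r+2d)\ge|B_t|=c\,d^ns^{nb}$, which gives \eqref{step2}.

\emph{Step 3. Conclusion.} By \eqref{step1} and \eqref{step2}, with $\theta=\nu/(nb)>0$,
\[
\mu(k/2,r)\le Cd^{-3}\mu(Lk,r+2d)^{1+\theta}.
\]
For $k_j=(2L)^{-j}k_0$ and $\mu_j=\mu(k_j,1+2^{-j})$, this gives
\[
\mu_{j+1}\le C\,8^j\mu_j^{1+\theta}.
\]
The set $\{0<w<k_0\}\cap B_2$ decreases to the empty set as $k_0\to0$, so $\mu_0$ is as small as we wish. For $k_0$ small, the recursion then implies
\[
\mu_j\le C\exp\big(-c(1+\theta)^j\big).
\]
On the other hand, $w(0)=0$ and $w\not\equiv0$ in $B_{1/2}$. So for large $j$ there is a point of $B_{1/2}$ where $w=k_j/2$. Since $w$ is Lipschitz continuous, it follows that $\mu_j\ge ck_j^n=c\,k_0^n(2L)^{-nj}$. The two bounds on $\mu_j$ are incompatible for large $j$.
\end{proof}

\begin{rem}\label{sharp}
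Let $p>2$.

(i) Suppose that $f(s_0)=0>f'(s_0)$. Define $U(t)=s_0$ for $t\le0$, and define $U(t)$ for small $t>0$ by
\[
\int_{s_0}^{U(t)}\Big(-p'\int_{s_0}^sf\Big)^{-1/p}ds=t .
\]
The integral converges because $p>2$. Then $U(x_1)$ solves \eqref{P} near the origin. It lies above the solution $s_0$ and agrees with it exactly for $x_1\le0$. So Theorems \ref{main} and \ref{mainter} both fail at such a zero.

(ii) The order $\gamma=p/(p-2)$ is attained for $f(s)=s$. Use polar coordinates $(\rho,\phi)$ in the $(x_1,x_2)$-plane. The function $\rho^\gamma\psi(\phi)$ is a solution if $\psi$ is $2\pi$-periodic and
\[
-(W\psi')'=\gamma(\gamma+2)W\psi+\psi,\qquad W=(\gamma^2\psi^2+\psi'^2)^{\frac{p-2}2}.
\]
This equation has the form $\psi''=-Q(\psi,\psi')\psi$. The function $Q$ is smooth away from the origin, even in each variable, and comparable to $1+1/W$.

The solution with $\psi(0)=a>0$ and $\psi'(0)=0$ is concave up to its first zero $T(a)$. This zero is simple, so it depends continuously on $a$. On $[0,T(a)]$ the bound $Q\le C(1+|\psi'|^{2-p})$ gives $\min\{|\psi'|^2,|\psi'|^p\}\le Ca^2$. Hence $Q\to\infty$ uniformly there as $a\to0$, and $T(a)\to0$ by Sturm comparison. We can thus choose $a$ with $T(a)=\pi/(2j)$ for some integer $j$. Reflections then produce a nontrivial $2\pi$-periodic solution $\psi$.
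\end{rem}

\begin{rem}\label{singular}
Consider the setting of \cite{EMS} with $p>2$. The domain $\Omega$ is bounded, smooth, convex and symmetric about $\{x_1=0\}$. The compact set $\Gamma\subset\Omega\cap\{x_1=0\}$ has zero $p$-capacity. The function $u\in C^1(\overline\Omega\setminus\Gamma)$ is a positive solution in $\Omega\setminus\Gamma$ that vanishes on $\partial\Omega$. Instead of $f>0$, assume that $f\in C^1(0,\infty)$ and that $f'>0$ at its zeros.

Since $\mathcal H^{n-1}(\Gamma)=0$, removing $\Gamma$ or one of its reflections does not disconnect a domain. Under \eqref{range}, Theorem \ref{main} shows that the critical set of $u$ has empty interior.

Next let $R_\lambda$ be the reflection through $\{x_1=\lambda\}$, with $\inf_\Omega x_1<\lambda<0$. Suppose that $u\le u\circ R_\lambda$ in $(\Omega\cap\{x_1<\lambda\})\setminus R_\lambda(\Gamma)$. The two functions are not identical, because some points of $\partial\Omega\cap\{x_1<\lambda\}$ are reflected into $\Omega\setminus\Gamma$. By Theorem \ref{mainter}, in any dimension, the inequality is strict throughout this set. This is the step for which \cite[Lemma 3.2]{EMS} uses the positivity of $f$. A symmetry theorem for such $f$ would also require a weak comparison principle in small sets, which we do not address here.
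\end{rem}

\end{document}
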